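\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\STr}{\mathrm{STr}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Transcribing branes of arbitrary shape\\ into matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct exact static solutions of the non-abelian Born-Infeld and Chern-Simons action of $N$ D0 branes. No symmetry is assumed, and the action is expanded neither in commutators nor in moments of the background. We prove that every closed embedded D2, D4, D6 or D8 brane with symplectic magnetic flux, at a nondegenerate equilibrium, is a limit of irreducible matrix solutions. The matrices have exactly as many unstable modes as the brane, and a stable brane gives a local minimum. As a consequence, a suitable static metric polarizes D0 branes stably into any such topology, with no RR or NS flux. We also show that the tidal ellipsoid generically survives all higher order terms. Because of a zero mode, its deformation goes as the cube root of the expansion parameter.
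\end{abstract}

\section{Introduction}

D0 branes in a background field can expand into a brane of higher dimension~\cite{Myers}. Sahakian~\cite{S1} found that tidal forces are enough. He truncated the non-abelian action at leading order and obtained non-commutative ellipsoids built from SU(2) generators, valid for $N\alpha'/L^2\ll1$, with $L$ the length scale of the background. He proposed a formal correction at the next order, and asked about the pattern at all orders, about D4 and D6 branes, and about stability. The tidal sphere later turned out to be a saddle point~\cite{S2}. Other forms of gravitational polarization were studied in~\cite{BGSW,Hy2}.

The same objects can be described by an abelian brane with magnetic flux. The two descriptions have been compared for spheres~\cite{Myers}, cosets~\cite{TV} and axially symmetric surfaces~\cite{Hy1}. The two actions agree when commutators are replaced by Poisson brackets~\cite{JSW}, and Toeplitz quantization makes this replacement precise~\cite{BMS,ILMM}. This yields approximate matrix solutions. It does not show that an exact solution lies nearby, or that it is stable, since most of the $N^2$ matrix modes have no smooth counterpart. Work on exact solutions has relied on symmetry or on first order equations, as in~\cite{CT,BKL}. For the constrained Schild action, a correspondence between matrix and continuum critical values was conjectured by Arnlind, Hoppe and Kontsevich~\cite{AHK}. We know of no general existence or stability theorem for the action of~\cite{Myers}.

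In this work we prove one. It covers the full symmetrized trace action, every even worldvolume dimension and every topology that admits a symplectic flux. It holds at large finite $N$; for D2 branes the ratio $N\alpha'/L^2$ is held fixed and need not be small.

The general strategy, a high order approximation followed by a uniform bound on the linearized problem, is that of Donaldson's work on balanced metrics~\cite{Don}. Three steps are specific to our problem. A convexity property of the action gives a lower bound on the matrix Hessian that is uniform in $N$. A compactness estimate excludes light modes that the continuum brane does not have; for the matrix Laplacian on surfaces, agreement of spectra was argued in~\cite{AIKM}. Finally, the nearly flat directions coming from Wilson lines are fixed by minimizing over a torus.

Section~\ref{setup} states the theorem and Section~\ref{construct} proves it. Section~\ref{stable} produces stable configurations held by gravity alone, and Section~\ref{ellipsoid} returns to the ellipsoid. The Appendix contains three technical proofs.

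\section{Polarization without Lie algebraic structure}\label{setup}

\subsection{The matrix energy and the brane energy}

Let $\lambda=2\pi\alpha'$. We use hermitian $N\times N$ matrices $X^i=\lambda\Phi^i$, $i=1,\dots,d$, and put
\[
\Theta^{ij}=\frac{i}{\lambda}[X^i,X^j].
\]
Here $d=9$, or less if the other matrices are consistently set to zero. The background is smooth on $\R^d$ and time independent, with $G_{00}<0$, $G_{ij}$ positive definite and $G_{0i}=B_{0i}=0$. Every RR potential has a time leg. The action then has no term linear in velocities, so static solutions are the critical points of the potential energy. In units of the D0 mass this energy is $\STr\LL(X,\Theta)$, with~\cite{Myers}
\begin{equation}\label{L}
\LL(x,\theta)=e^{-\phi}\sqrt{-G_{00}}\,\sqrt{\det(1+\theta E)}-\mathcal C(x)\cdot e^{\theta},\qquad E_{ij}=G_{ij}+B_{ij}.
\end{equation}
The exponential is taken in the exterior algebra. The coefficients $\mathcal C(x)$ are, up to signs, the components of $\sum C^{(p)}e^B$.

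The symmetrized trace treats each entry of $Z=(X^i,\Theta^{ij})_{i<j}$ as one letter. For a function $F(z)=\int\hat F(\xi)e^{i\xi\cdot z}d\xi$ it is
\begin{equation}\label{weyl}
\STr F(Z)=\Tr F(Z),\qquad F(Z)\equiv\int\hat F(\xi)\,e^{i\xi\cdot Z}\,d\xi .
\end{equation}
This depends only on $F$ near the ball of radius $(\sum_a\|Z_a\|^2)^{1/2}$, and gives the symmetrized product on polynomials~\cite{And}. All our $Z$ will be uniformly bounded, so we may cut off $\LL$ outside a large ball.

On the continuum side, let $(\Sigma,\omega)$ be a closed connected symplectic manifold of dimension $2n$, with $[\omega/2\pi]$ integral. The brane carries flux $k\omega$. We let $k$ grow at fixed $\lambda k$, and choose the unit of length so that
\begin{equation}\label{N}
\lambda=1/k,\qquad N=\int_\Sigma e^{k\omega/2\pi}\,\mathrm{Td}(\Sigma).
\end{equation}
For a surface of genus $h$ with $\int\omega=2\pi$ we have $N=k+1-h$, so every large $N$ occurs. We will compare
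\begin{equation}
V(X)=(2\pi\lambda)^n\,\STr\LL(X,\Theta),\qquad S(x)=\int_\Sigma\LL(x,\{x,x\}),
\end{equation}
where $x:\Sigma\to\R^d$ and functions are integrated with $\omega^n/n!$.

The functional $S$ is the energy of the abelian D$(2n)$ brane in units of its tension. For example, Sylvester's determinant identity turns its first term into $\int e^{-\phi}\sqrt{-G_{00}}\sqrt{\det(x^*E+\lambda F)}$, where $\lambda F$ is the inverse of the Poisson tensor. By Moser's theorem, small variations of the gauge field strength are the same as tangential variations of $x$.

\subsection{The transcription theorem}

Let $x$ be an embedding and a critical point of $S$, with Hessian operator $H$. Fix a Lie group of Euclidean motions, possibly trivial, that leaves $V$ and $S$ invariant. The kernel of $H$ contains the fields $\rho(x)$, with $\rho$ a generator of this group. It also contains the derivatives $vx$ of $x$ along symplectic vector fields $v$. We call $x$ {\em nondegenerate} if these fields span the kernel. Let $\iota$ be the number of negative eigenvalues of $H$; we will see that it is finite.

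\stat{Theorem}{Let $x$ be an embedded nondegenerate critical point of $S$. For every sufficiently large $k$, $V$ has a critical point $\tilde X$ in $N\times N$ matrices with the following properties.
\begin{enumerate}
\item[(a)] $\tilde X$ is irreducible, and differs from a Toeplitz quantization of $x$ by $O(\lambda)$ in operator norm. In particular $V(\tilde X)\to S(x)$, and $N^{-1}\Tr\tilde X^{i_1}\cdots\tilde X^{i_r}$ tends to the average of $x^{i_1}\cdots x^{i_r}$ over $\Sigma$.
\item[(b)] The Hessian $V''(\tilde X)$ has exactly $\iota$ negative eigenvalues. If $\iota=0$, then $\tilde X$ is a local minimum of $V$.
\item[(c)] For each $j$, the $j$-th eigenvalue of $V''(\tilde X)$ orthogonal to the U(N) orbit tends to the $j$-th eigenvalue of $H$ orthogonal to the Hamiltonian reparametrizations.
\end{enumerate}}

\subsection{A convexity property}

The proof uses only the smoothness of $\LL$ and the following fact, a form of polyconvexity~\cite{Ball}. The theorem therefore also holds for the truncated actions of~\cite{Myers,S1}.

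\stat{Lemma 1}{For a bivector $w$,
\begin{equation}\label{poly}
\partial_\theta^2\LL\,[w,w]=Q[w,w]+\Lambda(w\wedge w),
\end{equation}
where $Q$ is positive definite, $\Lambda$ is a four-form, and both are smooth in $(x,\theta)$.}

\pf Add a flat direction if $d$ is odd. For a two-form $A$, the normal form of $A$ gives $\det(G+A)=\det G\,|e^A|_G^2$. For invertible $\theta$ it follows that
\[
\det(1+\theta E)=\det G\,\big|e^B\wedge\mathrm{Pf}(\theta)\,e^{\theta^{-1}}\big|_G^2 .
\]
By the identity for complementary Pfaffians, the components of $\mathrm{Pf}(\theta)e^{\theta^{-1}}$ are those of $e^\theta$, up to order and signs. Hence $\sqrt{\det(1+\theta E)}=|\psi|$ with $\psi=R(x)e^\theta$, for an injective linear map $R(x)$. By continuity this holds for all $\theta$.

Along $\theta+tw$ we have $\psi'=R(w\wedge e^\theta)$ and $\psi''=R(w\wedge w\wedge e^\theta)$, and
\[
|\psi|''=\frac{|\psi|^2|\psi'|^2-(\psi\cdot\psi')^2}{|\psi|^3}+\frac{\psi\cdot\psi''}{|\psi|}.
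\]
For $w\ne0$, the element $w\wedge e^\theta$ is nonzero and has no part of degree zero. It is thus not parallel to $e^\theta$, and the first term is positive. The second term is linear in $w\wedge w$, and so is the contribution of $\mathcal C\cdot e^\theta$. \qed

\section{Constructing the matrices}\label{construct}

We write $\|A\|$ for the operator norm, and $\|A\|_0$ for the norm of the inner product $\langle A,B\rangle=(2\pi\lambda)^n\Tr A^\dagger B$. Thus $\|A\|_0\le C\|A\|$ and $\|A\|\le C\lambda^{-n/2}\|A\|_0$. Positive constants $c,C$ are independent of $k$ and of the Wilson line introduced below.

\subsection{Toeplitz matrices and Wilson lines}

Choose a compatible almost complex structure $J$, with metric $g=\omega(\cdot,J\cdot)$, and a hermitian line bundle of curvature $-i\omega$. Let $\Pi$ project onto the lowest Landau level of its $k$-th power, that is, the lowest cluster of eigenvalues of the Bochner Laplacian. For large $k$ it has rank $N$. Put $\T(f)=\Pi f\Pi$. We use two published results.

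First, in operator norm and for every $m$~\cite{ILMM},
\begin{equation}\label{star}
\T(f)\T(f')=\sum_{r<m}\lambda^r\,\T(C_r(f,f'))+O(\lambda^m).
\end{equation}
The $C_r$ are bidifferential, $C_0(f,f')=ff'$, and $iC_1(f,f')-iC_1(f',f)=\{f,f'\}$. This fixes our sign for the bracket. By the uniform boundedness principle, the remainder is at most $C\lambda^m\|f\|_{C^l}\|f'\|_{C^l}$ for some $l=l(m)$.

Second, the kernel $\Pi(p,q)$ is $O(\lambda^\infty)$ with all derivatives away from the diagonal. In normal coordinates and radial gauge about any point, it obeys~\cite[Theorem 1]{Kor}
\begin{align}
\lambda^n\Pi(\sqrt\lambda\,z,\sqrt\lambda\,z')&=P(z,z')+O\big(\sqrt\lambda\,(1+|z|+|z'|)^Ce^{-c|z-z'|}\big)+O(\lambda^\infty),\nonumber\\
P(z,z')&=(2\pi)^{-n}\exp\big(-\tfrac14|z|^2-\tfrac14|z'|^2+\tfrac12z\cdot\bar z'\big).\label{kernel}
\end{align}
This holds uniformly in the point, for $z,z'\in\mathbb C^n$ of size at most $c/\sqrt\lambda$, and it can be differentiated in $z,z'$.

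Now let $\alpha$ be a real harmonic one-form. In Section~\ref{appA} we construct projectors $\Pi_\alpha$ of rank $N$, smooth in $\alpha$, such that $\T_\alpha(f)=\Pi_\alpha f\Pi_\alpha$ has these properties:
\begin{enumerate}
\item[(W1)] Both results above hold uniformly for bounded $\alpha$, with the same $C_r$.
\item[(W2)] If $\beta$ has periods in $2\pi\mathbb Z$, then $\T_{\alpha+\beta}$ is unitarily conjugate to $\T_\alpha$.
\item[(W3)] Let $v_\beta=\{h,\cdot\}$, where locally $\beta=dh$. The derivative with respect to $\alpha$ in the direction $\beta$ is $\partial_\beta\T_\alpha(f)=\lambda\T_\alpha(v_\beta f)+O(\lambda^2)$.
\end{enumerate}
In (W3), and below, the ranges of the $\Pi_\alpha$ are identified by parallel transport, so derivatives are compressed by $\Pi_\alpha$. By (W2), $\alpha$ lives on a compact torus. Every symplectic vector field is the sum of some $v_\beta$ and a Hamiltonian field. We usually omit the subscript $\alpha$.

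A family of matrices is {\em Toeplitz} if it equals $\sum_{r<m}\lambda^r\T(f_r)+O(\lambda^m)$ for all $m$, uniformly in $\alpha$, with $f_r$ independent of $\alpha$. We call $f_0$ its symbol. Section~\ref{appB} shows that if $Z$ is hermitian and Toeplitz with symbol $z$, then $F(Z)$ is Toeplitz with symbol $F(z)$. The derivative of $F(Z)$ in a Toeplitz direction is Toeplitz as well, with the classical derivative as symbol, and
\begin{equation}\label{exp}
e^{i\xi\cdot Z}=\T(e^{i\xi\cdot z})+O\big(\lambda(1+|\xi|)^C\big).
\end{equation}

Let $X$ be any hermitian Toeplitz family with symbol $x$. Define
\[
\nabla^i=\frac i\lambda[X^i,\cdot\,],\qquad \Gamma A=(\nabla^iA)_i,\qquad \gamma f=(\{x^i,f\})_i .
\]
The $\nabla^i$ are skew-adjoint. The maps $\Gamma$ and $\gamma$ generate gauge transformations. With $P_{ij}=\partial\LL/\partial\theta^{ij}$ for $i<j$, extended antisymmetrically, the gradient of $V$ is
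\begin{equation}\label{eom}
\EE_j(X)=(\partial_{x^j}\LL)(Z)-\nabla^i\big(P_{ij}(Z)\big).
\end{equation}
The gradient of $S$ has the same form. Hence $\EE(X)$ is Toeplitz with symbol zero, and $V''(X)\T(y)$ is Toeplitz with symbol $Hy$.

\subsection{Controlling the fluctuations}

The last statement concerns smooth fluctuations only. We now need bounds for arbitrary matrices. Put
\[
\|A\|_1^2=\|A\|_0^2+\sum_i\|\nabla^iA\|_0^2 .
\]
For any Toeplitz family $K$,
\begin{equation}\label{comm}
\|[K,A]\|_0\le C\lambda\|A\|_1 .
\end{equation}
Indeed, since $x$ is an embedding, the symbol of $K$ is $f\circ x$ for some $f\in C_c^\infty(\R^d)$. Then $K=f(X)+O(\lambda)$, and (\ref{comm}) follows from (\ref{weyl}) and $\|[e^{i\xi\cdot X},A]\|_0\le\|[\xi\cdot X,A]\|_0$.

\stat{Lemma 2}{For large $k$ and all hermitian $Y=(Y^i)$,
\begin{equation}\label{garding}
\langle Y,(V''(X)+\Gamma\Gamma^*)Y\rangle\ge c\|Y\|_1^2-C\|Y\|_0^2 .
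\end{equation}}

\pf Call a term {\em lower order} if it is $O(\|Y\|_0\|Y\|_1+\lambda\|Y\|_1^2)$. The first variation of $Z$ is $\dot Z=(Y^i,\dot\Theta^{ij})$, with $\dot\Theta^{ij}=\nabla^iY^j-\nabla^jY^i$. The second variation of $\Theta$ contributes $\langle\frac i\lambda[P_{ij}(Z),Y^i],Y^j\rangle$ to the Hessian, and this is lower order by (\ref{comm}). The rest of the Hessian is
\[
-(2\pi\lambda)^n\int d\xi\,\hat\LL(\xi)\int_0^1ds\,\Tr\big(\xi\cdot\dot Z\,e^{is\xi\cdot Z}\,\xi\cdot\dot Z\,e^{i(1-s)\xi\cdot Z}\big).
\]
Insert (\ref{exp}) and write the trace in terms of kernels. Up to lower order, we get
\begin{equation}\label{bilocal}
(2\pi\lambda)^n\iint m_{ab}(p,q)\,\overline{\dot Z_a(p,q)}\,\dot Z_b(p,q),
\end{equation}
where
\[
m_{ab}(p,q)=\int_0^1\partial_a\partial_b\LL\big(sz(p)+(1-s)z(q)\big)\,ds,\qquad z=(x,\{x,x\}).
\]
A string from $p$ to $q$ thus feels the average of $\LL''$ along a chord. Terms in (\ref{bilocal}) with an $x$ derivative of $\LL$ are lower order. In the others we use (\ref{poly}). The chords fill a compact set, so $Q$ contributes at least $c\|\dot\Theta\|_0^2$.

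The four-form contributes a multiple of $\langle\nabla^iY^j,\mathsf M_{ijrs}\nabla^rY^s\rangle$. Here $\mathsf M_{ijrs}$ is totally antisymmetric in its indices; it multiplies a kernel by a smooth function of $(p,q)$ and compresses the result by $\Pi$. Expand this function in Laplace eigenfunctions as $\sum_\nu f_\nu(p)f'_\nu(q)$, with $\sum_\nu\|f_\nu\|_{C^l}\|f'_\nu\|_{C^l}<\infty$ for all $l$. Then
\[
\mathsf MA=\sum_\nu\T(f_\nu)\,A\,\T(f'_\nu).
\]
By the Leibniz rule and (\ref{star}), both $\mathsf M$ and $[\nabla^i,\mathsf M]$ are uniformly bounded for $\|\cdot\|_0$. Integrating by parts therefore leaves, up to lower order,
\[
-\tfrac12\langle Y^j,\mathsf M_{ijrs}[\nabla^i,\nabla^r]Y^s\rangle .
\]
This too is lower order, by (\ref{comm}) and $[\nabla^i,\nabla^r]=\frac i\lambda[\Theta^{ir},\cdot\,]$.

Finally,
\[
\sum_{i<j}\|\dot\Theta^{ij}\|_0^2+\|\Gamma^*Y\|_0^2=\sum_{i,j}\|\nabla^iY^j\|_0^2+\langle Y^j,[\nabla^i,\nabla^j]Y^i\rangle ,
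\]
and the last term is lower order. Absorbing all lower order terms gives (\ref{garding}). \qed

Take $Y=\T(y)$ in (\ref{garding}) and let $k\to\infty$. The vector fields $\{x^i,\cdot\}$ span the tangent spaces, so we obtain G\aa rding's inequality for $\hat H=H+\gamma\gamma^*$. Thus $\hat H$ is elliptic, with discrete spectrum bounded below. The same holds for $\gamma^*\gamma$, whose kernel is the constants. Since $H\gamma=0$, the operator $\hat H$ has $\iota$ negative eigenvalues, and $\ker\hat H=\ker H\cap\ker\gamma^*$.

To pass from matrices back to functions, define $\sigma(A)(p)=(2\pi\lambda)^nA(p,p)$. For hermitian $A$ we have $\langle A,\T(f)\rangle=\int\sigma(A)f$. Section~\ref{appC} proves the following compactness estimate.

\stat{Lemma 3}{For large $k$ and all hermitian $A$,
\begin{equation}\label{rellich}
\|\sigma(A)\|_{H^1}\le C\|A\|_1,\qquad \|A\|_0^2\le C\|\sigma(A)\|_{L^2}^2+C\lambda\|A\|_1^2 .
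\end{equation}}

Together with Rellich's theorem on $\Sigma$, this shows that if $\|A\|_1$ stays bounded and $\sigma(A)\to0$ weakly, then $\|A\|_0\to0$.

\stat{Lemma 4}{For each $j$, the $j$-th eigenvalue of $V''(X)+\Gamma\Gamma^*$ tends to that of $\hat H$, uniformly in $\alpha$. The same holds for $\Gamma^*\Gamma$ and $\gamma^*\gamma$.}

\pf The min-max principle with trial matrices $\T(y)$ gives the upper bound. For the lower bound, take any sequence of pairs $(k,\alpha)$ with $k\to\infty$, and the first $j$ orthonormal eigenvectors $Y_l$. By Lemma 2, the eigenvalues and the norms $\|Y_l\|_1$ are bounded. Along a subsequence the eigenvalues converge and $\sigma(Y_l)\to y_l$ in $L^2$.

Pair the eigenvalue equation with $\T(f)$ for smooth $f$. In the limit, $y_l$ solves the eigenvalue equation of $\hat H$ weakly, so it is smooth. Now $Y_l-\T(y_l)$ is bounded in $\|\cdot\|_1$, and its image under $\sigma$ tends weakly to zero. Hence $\|Y_l-\T(y_l)\|_0\to0$ and the $y_l$ are orthonormal. This gives the lower bound. The proof for $\Gamma^*\Gamma$ is the same. \qed

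In particular,
\begin{equation}\label{ghost}
\|\Gamma A\|_0\ge c\|A\|_0\qquad\mbox{for traceless }A .
\end{equation}

\subsection{Solving to any order}

We claim that for every $m\ge1$ there are smooth real $x_1,\dots,x_{m-1}$ such that
\begin{equation}\label{approx}
X_\alpha=\T_\alpha(x+\lambda x_1+\dots+\lambda^{m-1}x_{m-1})\quad\mbox{obeys}\quad\EE(X_\alpha)=O(\lambda^m).
\end{equation}
This holds for $m=1$. Assume it for $m$, and write $\EE(X_\alpha)=\lambda^m\T_\alpha(r)+O(\lambda^{m+1})$, with $r$ real and independent of $\alpha$. We show that $r$ is orthogonal to $\ker H$.

Gauge invariance gives $\Gamma^*\EE=0$, so $\gamma^*r=0$. Invariance under $\rho$ gives $\int r\cdot\rho(x)=0$ in the same way. For $\beta$ with periods in $2\pi\mathbb Z$, (W2) and (W3) give
\[
0=\int_0^1\frac{d}{dt}V(X_{t\beta})\,dt=\lambda^{m+1}\Big(\int r\cdot v_\beta x+o(1)\Big).
\]
Such $\beta$ span the harmonic forms. By nondegeneracy, $r\perp\ker H$.

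We can therefore solve $\hat Hx_m=-r$. Applying $\gamma^*$ gives $\gamma^*\gamma\gamma^*x_m=0$, so $\gamma\gamma^*x_m=0$ and $Hx_m=-r$. Adding $\lambda^m\T(x_m)$ to $X_\alpha$ changes $\EE$ by
\[
\lambda^m\int_0^1V''\big(X_\alpha+t\lambda^m\T(x_m)\big)\T(x_m)\,dt=-\lambda^m\T(r)+O(\lambda^{m+1}).
\]
This proves (\ref{approx}) for $m+1$.

\subsection{The exact solution}

Fix $X_\alpha$ as in (\ref{approx}), with $m$ large in terms of $n$. Let $w_1,\dots,w_s$ be an orthonormal basis of $\ker\hat H$, and put
\[
W_l=\T_\alpha(w_l),\qquad\NN_\alpha=\mathrm{im}\,\Gamma+\mathrm{span}\{W_l\}.
\]
The $W_l$ are asymptotically orthonormal, and $\Gamma^*W_l=O(\lambda)$. With (\ref{ghost}) this gives, for traceless $A$,
\begin{equation}\label{frame}
\Big\|\Gamma A+\sum t_lW_l\Big\|_0\ge c\,(\|A\|_0+|t|).
\end{equation}

\paragraph{The transverse equations.}
Gauge covariance gives $V''(X_\alpha)\Gamma A=\frac i\lambda[\EE(X_\alpha),A]$. Also $V''(X_\alpha)W_l=O(\lambda)$, since $Hw_l=0$. By (\ref{frame}), the restriction of $V''(X_\alpha)$ to $\NN_\alpha$ has norm $O(\lambda)$.

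Let $\mathsf P$ project onto $\NN_\alpha^\perp$. Up to an error of norm $O(\lambda)$, the operator $V''+\Gamma\Gamma^*$ then has three diagonal blocks. They are $\Gamma\Gamma^*\ge c$ on $\mathrm{im}\,\Gamma$, zero on the $s$-dimensional complement of $\mathrm{im}\,\Gamma$ in $\NN_\alpha$, and $\mathsf PV''\mathsf P$ on $\NN_\alpha^\perp$. By Lemma 4, the second block accounts for all eigenvalues that tend to zero. We conclude that on $\NN_\alpha^\perp$
\begin{equation}\label{gap}
\mathsf PV''\mathsf P\mbox{ has $\iota$ eigenvalues below $-c$, and all the others above $c$.}
\end{equation}

Differentiating (\ref{weyl}) three times and using H\"older's inequality gives
\begin{equation}\label{third}
\|(V''(X_\alpha+Y)-V''(X_\alpha))Y'\|_0\le C\lambda^{-3-n/2}\|Y\|_0\|Y'\|_0
\end{equation}
for $\|Y\|\le\lambda$. For $m>3+n/2$, equations (\ref{approx}), (\ref{gap}) and (\ref{third}) show that
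\[
Y\mapsto Y-(\mathsf PV''(X_\alpha)\mathsf P)^{-1}\,\mathsf P\EE(X_\alpha+Y)
\]
is a contraction of a ball of radius $C\lambda^m$ in $\NN_\alpha^\perp$. Its fixed point $Y_\alpha$ gives
\begin{equation}\label{LS}
\tilde X_\alpha=X_\alpha+Y_\alpha,\qquad\EE(\tilde X_\alpha)\in\NN_\alpha .
\end{equation}

By the implicit function theorem $Y_\alpha$ is smooth in $\alpha$. The derivatives of $V$ up to fourth order are bounded by fixed powers of $1/\lambda$. So are the first two $\alpha$ derivatives of $X_\alpha$ and, by (\ref{frame}), of $\mathsf P$. Hence $\partial_\beta^2Y_\alpha=O(\lambda^{-m_0})$ with $m_0$ independent of $m$. Interpolating with $Y_\alpha=O(\lambda^m)$ gives $\partial_\beta Y_\alpha=O(\lambda^{(m-m_0)/2})$, all in $\|\cdot\|_0$. We take $m$ so large that
\begin{equation}\label{small}
\|Y_\alpha\|+\|\partial_\beta Y_\alpha\|=O(\lambda^3),\qquad V''(\tilde X_\alpha)-V''(X_\alpha)=O(\lambda).
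\end{equation}

\paragraph{The remaining equations.}
By (W2) and uniqueness of the fixed point, $U(\alpha)=V(\tilde X_\alpha)$ is a smooth function on the torus of Wilson lines. Choose $\alpha$ at its minimum, and put $\tilde X=\tilde X_\alpha$. Let $\tilde\Gamma$ be the gauge map at $\tilde X$.

By nondegeneracy, $w_l=\gamma f_l+v_{\beta_l}x+\rho_l(x)$. Define
\[
\tilde W_l=\tilde\Gamma\,\T(f_l)+\lambda^{-1}\partial_{\beta_l}\tilde X_\alpha+\rho_l(\tilde X).
\]
By (W3) and (\ref{small}), $\tilde W_l=W_l+O(\lambda)$ and $\tilde\Gamma=\Gamma+O(\lambda^2)$. So by (\ref{frame}), the linear map
\[
\mathsf J:\ \Gamma A+\sum t_lW_l\ \mapsto\ \tilde\Gamma A+\sum t_l\tilde W_l
\]
differs from the inclusion of $\NN_\alpha$ by $O(\lambda)$. The gradient $\EE=\EE(\tilde X)$ is orthogonal to the image of $\mathsf J$, by the invariances of $V$ and because $dU(\alpha)=0$. But $\EE$ lies in $\NN_\alpha$, so
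\[
0=\langle\EE,\mathsf J\EE\rangle\ge(1-C\lambda)\|\EE\|_0^2 .
\]
Hence $\EE(\tilde X)=0$ exactly. The bound (\ref{ghost}) persists for $\tilde\Gamma$, so $\tilde X$ is irreducible. This proves part (a).

\subsection{Stability}

Act with unitary conjugations and symmetries on $\tilde X_{\alpha'}+Y'$, where $\alpha'$ is near $\alpha$ and $Y'\in\NN_{\alpha'}^\perp$ is small. This family is a submersion onto a neighbourhood of $\tilde X$, because its differential covers both $\mathsf J\NN_\alpha$ and $\NN_\alpha^\perp$. We may therefore read off the index, and local minimality, from the function $V(\tilde X_{\alpha'}+Y')$.

By (\ref{LS}), its $Y'$ derivative vanishes at $Y'=0$ for every $\alpha'$. Its Hessian is thus block diagonal. The $\alpha'$ block is $U''(\alpha)\ge0$. The $Y'$ block is invertible with $\iota$ negative eigenvalues, by (\ref{gap}) and (\ref{small}). If $\iota=0$, then locally
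\[
V(\tilde X_{\alpha'}+Y')\ge U(\alpha')\ge U(\alpha).
\]
This proves part (b).

At the exact solution $V''\tilde\Gamma=0$. The spectrum of $V''+\tilde\Gamma\tilde\Gamma^*$ is therefore the union, with multiplicities, of the spectrum in part (c) and the nonzero spectrum of $\tilde\Gamma^*\tilde\Gamma$. The spectrum of $\hat H$ splits in the same way. Since $\Gamma=O(1/\lambda)$, equation (\ref{small}) shows that Lemma 4 also holds at $\tilde X$. Subtracting the counting functions proves part (c), and completes the proof of the theorem.

\section{Stable polarization by gravity alone}\label{stable}

The instability found in~\cite{S2} concerns the leading tidal term. With higher moments, there is no obstruction to stability.

\stat{Corollary 1}{Let $(\Sigma,\omega)$ be as above and let $x$ be any embedding of $\Sigma$ in $\R^d$. There is a static metric, with $\phi=B=C^{(p)}=0$, for which $V$ has irreducible local minima converging to $x$ as $k\to\infty$. If $\Sigma$ is a surface and $\omega$ is its induced area form, the spatial metric can be taken flat.}

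\pf Choose $G_{ij}$ with $x^*G=g$; in the last case take $G_{ij}=\delta_{ij}$. We will choose $w=\sqrt{-G_{00}}$ equal to one on $x(\Sigma)$.

Consider first a tangential variation $x\circ\varphi_t$, with $\varphi_t$ the flow of $v$. Then $S=\int|e^F|_g$ with $F=(\varphi_t)_*\omega$. Since $*e^\omega=e^\omega$ is closed, $\int\langle e^F,e^\omega\rangle_g$ does not depend on $t$. As $|e^\omega|_g=2^{n/2}$,
\[
S(x\circ\varphi_t)-S(x)=\int\Big(|e^F|_g-2^{-n/2}\langle e^F,e^\omega\rangle_g\Big)\ge0 .
\]
The first derivative vanishes at $t=0$. The second is $2^{-n/2}$ times the squared $L^2$ norm of the part of $\dot F\wedge e^\omega$ pointwise orthogonal to $e^\omega$. As in Lemma 1, this is at least $c\|\dot F\|^2$. Thus the tangential second variation is nonnegative, and it vanishes only for symplectic $v$.

For $w\equiv1$, the full first variation is then $\int\mu_iy^i$ with $\mu$ conormal to the brane. Choose $w_0>0$ with $w_0=1$ and $dw_0=-2^{-n/2}\mu$ along $x(\Sigma)$. This makes $x$ critical. Put $w=w_0e^{\kappa\delta}$, where $\delta$ is smooth and equals the squared Euclidean distance to $x(\Sigma)$ nearby. Then $x$ stays critical, and the gauge fixed quadratic form is
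\[
\hat H_\kappa[y]=\hat H_0[y]+2^{1+n/2}\kappa\int|y^\perp|^2 .
\]

Let $\mathcal K$ be the space of fields $vx$ with $v$ symplectic and $\gamma^*(vx)=0$. It lies in the kernel of every $\hat H_\kappa$. We claim that $\hat H_\kappa>0$ on $\mathcal K^\perp$ for large $\kappa$. If not, there are unit vectors $y_\kappa\perp\mathcal K$ with $\hat H_\kappa[y_\kappa]\le0$ and $\kappa\to\infty$. By G\aa rding's inequality they are bounded in $H^1$, and their normal parts tend to zero. A weak limit $y$ is a tangential unit vector orthogonal to $\mathcal K$, with $\hat H_0[y]\le0$. The tangential bound forces $y\in\mathcal K$, a contradiction.

So for large $\kappa$ the embedding is nondegenerate with $\iota=0$, and the theorem applies. \qed

This gives stable D2 branes of every genus for all large $N$. It also gives stable D4, D6 and D8 branes, for example on products of two-spheres. The metrics are prescribed backgrounds for the probe. We do not claim that they solve the source-free supergravity equations.

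\section{The ellipsoid to all orders}\label{ellipsoid}

We now take $d=3$ and a purely gravitational background, as in~\cite{S1}. In units of $L$,
\[
e^{-\phi}\sqrt{-G_{00}}=1+\sum_iM_i(x^i)^2+T_{ijl}x^ix^jx^l+O(x^4),\qquad G_{ij}=\delta_{ij}+O(x^2),
\]
with $T$ symmetric and all higher terms arbitrary. The ellipsoid of~\cite{S1} exists in the pyramid where $a_1^2=M_1-M_2-M_3$ and its cyclic images are positive. We restore $\lambda k$ as a free parameter and put $\epsilon=\lambda(N-1)/2$. Let $\xi_i$ be the coordinates on the unit sphere. In this section the bracket is normalized by $\{\xi_1,\xi_2\}=\xi_3$, and $\langle\cdot\rangle$ is the average over the sphere. Define
\[
y^*=(\xi_2\xi_3,\ \xi_3\xi_1,\ \xi_1\xi_2).
\]

\stat{Corollary 2}{There is an open dense subset of the pyramid, and a nowhere vanishing function $b$ on it, with the following property. Let $M$ lie in this set and let $T_{123}\neq0$. For every small fixed $\epsilon>0$ and all large $N$, the full action has an irreducible solution. As $N\to\infty$ it converges to a surface
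\begin{equation}\label{cube}
x^i=\epsilon a_i\big(\xi_i+u\,y_i^*+O(\epsilon^{2/3})\big),\qquad u^3=-\frac{3a_1a_2a_3T_{123}}{10\,b}\,\epsilon .
\end{equation}}

\pf Write $x^i=\epsilon a_i\eta_i$ and $\eta=\xi+y$. Let $q(\eta)_1=\{\eta_2,\eta_3\}$ and $c_1=a_2^2a_3^2$, with cyclic images, and put $\tau=c_1+c_2+c_3$. After subtracting a constant and rescaling, the energy is $S_0+\epsilon S_1+O(\epsilon^2)$, with
\begin{align*}
S_0&=\tfrac12\sum_ic_i\big\langle(q(\eta)_i-\eta_i)^2\big\rangle+\tau\big\langle\tfrac13\,\eta\cdot q(\eta)-\tfrac12|\eta|^2\big\rangle,\\
S_1&=\sum T_{ijl}\,a_ia_ja_l\,\langle\eta_i\eta_j\eta_l\rangle .
\end{align*}
The Hessian of $S_0$ at its critical point $y=0$ is
\[
D\,\mathrm{diag}(c)\,D+\tau D,\qquad(Dy)_i=\varepsilon_{ijl}\{\xi_j,y_l\}-y_i .
\]
The operator $D$ is a shifted spin-orbit coupling. On harmonics of degree $\ell$ it equals $\ell$, $0$ and $-(\ell+1)$ for total spin $\ell-1$, $\ell$ and $\ell+1$. Its kernel consists of gauge modes, and we work on the orthogonal slice. Near $y=0$ the gauge directions remain complementary to this slice. A critical point on the slice with invertible Hessian is therefore a nondegenerate critical point in the sense of the theorem.

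{\it The zero mode.} Direct computation gives $Dy^*=-3y^*$, and shows that $D$ annihilates $(t_iy_i^*)$ whenever $\sum t_i=0$. So $y^*$ is a zero mode for every $c$.

We show that generically it is the only one. At $c=(1,1,1)$ the Hessian is $D(D+3)$. Its kernel on the slice is the spin three multiplet at $\ell=2$, the seven zero modes seen in~\cite{S2}. Perturb $c$ in the direction $(1,-1,0)$. By the Wigner-Eckart theorem, the first order splitting is a multiple of $J_+^2+J_-^2$. The reduced matrix element is nonzero, since the highest weight vector $(\xi_1+i\xi_2)^2(1,i,0)$ has nonzero expectation of $\mathrm{diag}(1,1,-2)$. On spin three, $J_+^2+J_-^2$ has rank six. Hence, for each $\ell$, the determinant of the Hessian on the slice orthogonal to $y^*$ is a nonzero polynomial in $c$. For $\ell+1>\tau/\min c_i$ the Hessian is positive, so locally only finitely many $\ell$ matter. The kernel is thus spanned by $y^*$ on an open dense set.

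{\it The quartic term.} Put $y=uy^*+y'$ with $y'\perp y^*$, and eliminate $y'$ by the implicit function theorem in H\"older spaces. At $\epsilon=0$ the reduced energy is a constant plus $bu^4+O(u^5)$; the cubic term vanishes by parity. The order $u^2$ part of $y'$, call it $u^2y_2$, involves only $\ell=1,3$. So $b$ is a rational function of $c$, regular at $c=(1,1,1)$. At that point, with $q=q(y^*)$, it is the critical value in $y_2$ of
\[
\tfrac12\langle y_2\cdot D(D+3)y_2\rangle+\langle y_2\cdot(D-3)q\rangle+\tfrac12\langle|q|^2\rangle .
\]
Here $q_i=\xi_i-2\xi_i^3=-\frac15\xi_i-2h_i$, with $h_i=\xi_i^3-\frac35\xi_i$. We have $D\xi=\xi$. The field $h$ is the gradient of a harmonic quartic, so $Dh=-4h$. Also $\langle|h|^2\rangle=12/175$. Therefore
\[
b=\frac92\Big\langle q\cdot\frac{D-1}{D(D+3)}\,q\Big\rangle=-\frac{54}{35}.
\]
It follows that $b\ne0$ on an open dense set.

{\it The critical point.} The derivative of $S_1$ along $y^*$ is $\frac65a_1a_2a_3T_{123}$, since $\langle\xi_1^2\xi_2^2\rangle=1/15$. The reduced equation is thus
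\[
4bu^3+\tfrac65\,\epsilon\,a_1a_2a_3T_{123}+O(u^4+\epsilon|u|+\epsilon^2)=0 .
\]
It has a root within $O(\epsilon^{2/3})$ of the value in (\ref{cube}). There the second derivative of the reduced energy is $12bu^2+O(\epsilon)\ne0$. The surface is therefore nondegenerate. It is embedded for small $\epsilon$, and the theorem applies. \qed

The zero mode is also present at every finite $N\ge3$, with $\xi_2\xi_3$ replaced by $J_2J_3+J_3J_2$. Its overlap with the cubic force is again a nonzero multiple of $T_{123}$. So when $T_{123}\ne0$, the first order equations in Section 3 of~\cite{S1} have no solution for the irreducible ellipsoid. Equation (\ref{cube}) shows what replaces that expansion at large $N$.

\section{Discussion}

The theorem reduces the search for polarized states at large $N$ to an elliptic problem on the worldvolume. Each nondegenerate embedded solution of that problem gives exact matrices, and their traces converge to the moments of the brane. The algebra that takes over from SU(2) is the Toeplitz algebra of the worldvolume. The corrections in $1/k$ are found by inverting one fixed operator, the Hessian of the abelian brane. The condition $N\alpha'/L^2\ll1$ of~\cite{S1} is needed to truncate the action, but not for the existence of solutions.

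The result has limits. It concerns classical probes and the symmetrized trace action, which receives corrections in string theory~\cite{HT}. We have no explicit value for the threshold in $k$, and it depends on the brane. The flux must be nondegenerate everywhere, so non-abelian worldvolume bundles such as that of the fuzzy four-sphere are not covered. The embedding hypothesis enters through (\ref{comm}); at a self-intersection one expects additional light strings. We also do not claim that every matrix solution comes from a smooth brane.

One question left open is the size of the potential $U(\alpha)$. The Wilson lines are exact moduli of the abelian brane, and our argument uses only the fact that $U$ has a minimum. It would be interesting to find which Wilson line the matrices select.

\section{Appendix: Technical proofs}

\subsection{Wilson lines}\label{appA}

Let $\chi(p,q)$ be a real symmetric cutoff, equal to one near the diagonal and supported within the injectivity radius. For an operator $K$, let $K^\alpha$ have kernel $m_\alpha(p,q)K(p,q)$, where
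\[
m_\alpha(p,q)=\chi(p,q)\exp\Big(i\int_q^p\alpha\Big)
\]
and the integral runs along the short geodesic. Expanding $m_\alpha$ in products, as in Lemma 2, gives $\|K^\alpha\|\le C\|K\|$. The same holds for derivatives in $\alpha$.

By Stokes' theorem, $m_\alpha(p,r)m_\alpha(r,q)=m_\alpha(p,q)$ when the three points are close. Suppose that $K_1,K_2$ have kernels whose derivatives grow polynomially in $k$ and are $O(\lambda^\infty)$ off the diagonal. Then
\begin{equation}\label{mult}
(K_1K_2)^\alpha=K_1^\alpha K_2^\alpha+O(\lambda^\infty),
\end{equation}
with all derivatives in $p$, $q$ and $\alpha$.

In particular, $\Pi^\alpha$ is self-adjoint and $R=(\Pi^\alpha)^2-\Pi^\alpha$ is $O(\lambda^\infty)$. Let $\Pi_\alpha$ be the spectral projector of $\Pi^\alpha$ for the eigenvalues near one. It is smooth in $\alpha$, and has rank $N$ by continuity from $\alpha=0$. We can write
\[
\Pi_\alpha-\Pi^\alpha=R+R\,h(\Pi^\alpha)\,\Pi^\alpha,
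\]
with $h$ analytic near $0$ and $1$. So this difference is $O(\lambda^\infty)$ as a smooth kernel, together with its $\alpha$ derivatives. Hence $\T_\alpha(f)=\T(f)^\alpha+O(\lambda^\infty)$, and (\ref{mult}) transfers (\ref{star}) to $\T_\alpha$. In the variables of (\ref{kernel}) we have $m_\alpha=1+O(\sqrt\lambda|z-z'|)$, with derivatives $O(\sqrt\lambda)$, so (\ref{kernel}) transfers too. This is (W1).

If $\beta$ has periods in $2\pi\mathbb Z$, then $u=\exp(i\int\beta)$ is a function on $\Sigma$, and $m_{\alpha+\beta}(p,q)=u(p)m_\alpha(p,q)u(q)^{-1}$. This gives (W2) exactly.

For (W3), a partition of unity lets us assume that $\beta=dh$ near the support of $f$, with $h$ globally defined. The kernel of $\T(f)$ is $O(\lambda^\infty)$ unless both points are close to each other and to that support. Therefore the derivative of $\T_\alpha(f)$ is $i[h,\T_\alpha(f)]+O(\lambda^\infty)$. Its compression by $\Pi_\alpha$ is, up to the same error,
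\[
i[\T_\alpha(h),\T_\alpha(f)]=\lambda\T_\alpha(\{h,f\})+O(\lambda^2).
\]

\subsection{Symmetrized functions}\label{appB}

Let $Z$ be hermitian and Toeplitz with symbol $z$. We look for $u(t)=\sum_{r<m}\lambda^ru_r(t)$, with $u(0)=1$, such that for $0\le t\le1$
\[
\partial_t\T(u)-i\,\xi\cdot Z\,\T(u)=O\big(\lambda^m(1+|\xi|)^{C_m}\big).
\]
By (\ref{star}), the equations are $\partial_tu_r=i(\xi\cdot z)u_r$ plus terms involving derivatives of $u_0,\dots,u_{r-1}$. Thus $u_0=e^{it\xi\cdot z}$, and each $u_r$ is $u_0$ times a polynomial in $t,\xi$ with smooth coefficients. The $C^l$ bound on the remainder in (\ref{star}) gives the stated error.

Since $e^{it\xi\cdot Z}$ is unitary, Duhamel's formula shows that it equals $\T(u(t))$ up to the same error. For $m=1$ this is (\ref{exp}). Integrating against the rapidly decreasing $\hat F$ shows that $F(Z)$ is Toeplitz with symbol $F(z)$. The statement about derivatives follows in the same way from
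\[
\delta e^{i\xi\cdot Z}=\int_0^1e^{is\xi\cdot Z}\,(i\xi\cdot\delta Z)\,e^{i(1-s)\xi\cdot Z}\,ds .
\]

\subsection{Proof of Lemma 3}\label{appC}

Let $e_p=\Pi(\cdot,p)$. Then $A(p,p)=(e_p,Ae_p)$, $\|e_p\|^2\le C\lambda^{-n}$ and $\int\|Ae_p\|^2=\Tr A^2$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{sig0}
\|\sigma(A)\|_{L^2}\le C\|A\|_0 .
\end{equation}
We use three elementary facts about the model projector $P$, with $P_0=P(\cdot,0)$. Its range consists of the square integrable products of a holomorphic function with $P_0$. It annihilates $\bar z_jP_0$. The quadratic form $\int|z|^2|s|^2$ on its range is diagonal in monomials, with eigenvalue $2n+2r$ in degree $r$.

\paragraph{The first inequality.}
Let $f$ be real, with gradient $\zeta$ at $p$. In the variables of (\ref{kernel}),
\[
f-f(p)=\sqrt\lambda\,\mathrm{Re}(z\cdot\bar\zeta)+O(\lambda|z|^2).
\]
The projector $P$ sends $\mathrm{Re}(z\cdot\bar\zeta)P_0$ to $\frac12(z\cdot\bar\zeta)P_0$. This is $i$ times the derivative of $P(z,z')$ at $z'=0$ in the direction $J\zeta$. So (\ref{kernel}) gives, in $L^2$ and uniformly in $p$,
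\[
(\T(f)-f(p))\,e_p=i\lambda\,\partial_{J\zeta}e_p+O(\lambda\|e_p\|).
\]
It follows that
\[
\big(e_p,\tfrac i\lambda[\T(f),A]\,e_p\big)=\partial_{J\zeta}\big(A(p,p)\big)+O(\|e_p\|\,\|Ae_p\|).
\]
Multiply by $(2\pi\lambda)^n$ and take the $L^2$ norm in $p$. By (\ref{comm}) and (\ref{sig0}), the derivative of $\sigma(A)$ along $J\,\mathrm{grad}f$ has norm at most $C\|A\|_1$. For $f=x^i$ these vector fields span the tangent spaces. This proves the first inequality.

\paragraph{The second inequality.}
Let $\eta=(\eta_r)$ be an isometric embedding of $(\Sigma,g)$ in a Euclidean space~\cite{Nash}. Regard $A$ as an operator on all sections, vanishing on $\ker\Pi$. Splitting $[\eta_r,A]$ into blocks gives the identity
\[
\sum_r\|[\eta_r,A]\|_0^2=\sum_r\|[\T(\eta_r),A]\|_0^2+2\langle A,KA\rangle,\qquad K=\sum_r\big(\T(\eta_r^2)-\T(\eta_r)^2\big).
\]
By (\ref{star}), $K/\lambda$ is Toeplitz. By (\ref{kernel}), its symbol at $p$ is
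\[
\lim_{k\to\infty}\sum_r\frac{\|(1-\Pi)(\eta_r-\eta_r(p))e_p\|^2}{\lambda\|e_p\|^2}=\frac12\,\frac{\int|z|^2|P_0|^2}{\int|P_0|^2}=n .
\]
The factor $\frac12$ arises because $1-P$ keeps the antiholomorphic half of each real linear function. With (\ref{comm}), we obtain
\begin{equation}\label{upper}
(2\pi\lambda)^n\iint\frac{|\eta(p)-\eta(q)|^2}{\lambda}\,|A(p,q)|^2\le2n\|A\|_0^2+C\lambda\|A\|_1^2 .
\end{equation}

On the other hand, we claim that for large $k$, all $q$ and all $s$ in the range of $\Pi$,
\begin{equation}\label{lower}
\int\frac{|\eta-\eta(q)|^2}{\lambda}\,|s|^2+C\lambda^n|s(q)|^2\ge(2n+1)\int|s|^2 .
\end{equation}
If not, there is a sequence with $k\to\infty$ and $\|s\|=1$, along which the first term is at most $2n+1$ and $\lambda^n|s(q)|^2\to0$. Rescale about $q$, setting $\tilde s(z)=\lambda^{n/2}s(\sqrt\lambda z)$. Since $\eta$ is an embedding, the mass outside $|z|\le R$ is at most $C/R^2$. Pass to a weak limit $s_\infty$. By $s=\Pi s$ and (\ref{kernel}), the convergence is locally uniform and $s_\infty=Ps_\infty$. Hence $\|s_\infty\|=1$ and $s_\infty(0)=0$, while $\int|z|^2|s_\infty|^2\le2n+1$ by Fatou's lemma. But $s_\infty$ has no component of degree zero, so this integral is at least $2n+2$. The contradiction proves (\ref{lower}).

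Apply (\ref{lower}) to $s=A(\cdot,q)$, integrate over $q$, and compare with (\ref{upper}). The result is
\[
(2n+1)\|A\|_0^2\le2n\|A\|_0^2+C\lambda\|A\|_1^2+C\|\sigma(A)\|_{L^2}^2 ,
\]
which is the second inequality in (\ref{rellich}). \qed

\end{document}
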